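# A short proof of the decomposition theorem for superhedging supermartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender, Ferrando, Gajewski and González proved a Doob decomposition for supermartingales defined by superhedging on an arbitrary set of price trajectories. We give a short proof from the definitions. It needs no classification of nodes, no aggregation lemma and no stopping time, and it works for any finite number of assets. We also give a short, self-contained proof of their convergence theorem for nonnegative supermartingales.

## 1. Introduction

**Known results.** The main theorem of Bender, Ferrando, Gajewski and González [1, Theorem 4.1] is a probability-free analogue of the uniform Doob decomposition. It is stated for one asset, in the framework of Leinert–König non-lattice integration (see [3, 4]). From it they deduce an analogue of Doob's convergence theorem [1, Theorem 5.1]. These are Theorems 6.1 and 7.1 of the journal version; all other numbering and all comparisons below refer to the arXiv text. Bender and Ferrando [2] quote the decomposition as their main tool for optional stopping and upcrossing inequalities. I know of no proof other than that of [1].

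The difficulty is that a superhedge consists of countably many trading strategies, whereas the decomposition requires a single one. The series of their positions may diverge. In [1], nodes are divided into four types. An aggregation lemma adapted from [4] gives convergence at nodes of one type, and further lemmas and a stopping time deal with the rest.

**What is new.** We never prove that the series of positions converges. We look instead at the total *value* of the superhedge after one step and make two observations:

- this value is finite almost everywhere, because it can be infinite only where a nonnegative portfolio of cost 1 has infinite payoff;
- where it is finite, it is an affine function of the price increment.

This proves the decomposition theorem at full strength (Theorem A). Neither observation uses the order of the real line, so the theorem extends to prices in $\mathbb R^d$. The same construction gives the convergence theorem under its original hypotheses (Theorem B). No result from the literature is used in the proofs. Section 5 compares the arguments and credits the ideas we retain.

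## 2. Definitions and statements

For $d=1$, the following definitions are those of [1, Section 2] in lighter notation.

Let $\mathcal S$ be a set of sequences $S=(S_j)_{j\ge0}$ in $\mathbb R^d$ with a common initial value, and put $\Delta_j(S)=S_{j+1}-S_j$. The *node* $(S,j)$ consists of the trajectories in $\mathcal S$ that agree with $S$ up to time $j$. The nodes of time $j$ partition $\mathcal S$, and the node of time $0$ is the *root*. A function is *$j$-adapted* if it is constant on each node of time $j$. A sequence $(f_j)$ is *non-anticipative* if each $f_j$ is $j$-adapted. No measurability is required.

A *wealth process* at a node $u$ of time $j$ is a sequence of functions on $u$ of the form
$$X_n=V+\sum_{i=j}^{n-1}H_i\cdot\Delta_i\qquad(n\ge j),$$
where $V\in\mathbb R$ and the *positions* $H_i:u\to\mathbb R^d$ are non-anticipative.

A *portfolio* at $u$ is a sequence $(X^m)_{m\ge0}$ of wealth processes at $u$ such that:

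- $X^0$ has zero positions from some fixed time on;
- $X^m_n\ge0$ on $u$ for all $m\ge1$ and $n\ge j$;
- the *cost* $\sum_m X^m_j$ is finite.

Its *payoff* is the function $\sum_m\liminf_{n}X^m_n$ on $u$. The portfolio *superhedges* $f$ if its payoff is at least $f$ everywhere on $u$. It is *positive* if $X^0=0$. With $\inf\emptyset=\infty$, define
$$\overline\sigma_jf(S)=\inf\{\text{costs of portfolios at }(S,j)\text{ that superhedge }f\},$$
$$\overline I f=\inf\{\text{costs of positive portfolios at the root that superhedge }f\}.$$
Allowing infinite costs, as [1] does, changes neither infimum. A set $N$ is *null* if $\overline I\mathbf 1_N=0$, and "a.e." means outside a null set. A non-anticipative sequence $(f_j)$ is a *supermartingale* if $\overline\sigma_jf_{j+1}\le f_j$ a.e. for every $j$.

A node has *property (L)* if every portfolio at that node that superhedges a constant $c\in\mathbb R$ costs at least $c$. This is the continuity condition of [1], with its elementary function written as $c-\lim_nX^0_n$. The assumption *(L)-a.e.* says that the root has (L) and that the union of all nodes without (L) is null.

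**Theorem A (decomposition).** *Let $d\ge1$ and assume (L)-a.e. For a non-anticipative sequence $(f_j)_{j\ge0}$ of real-valued functions, the following are equivalent.*

*(i) $(f_j)$ is a supermartingale.*

*(ii) There is a null set $N$ with the following property. For every sequence $(\delta_j)_{j\ge0}$ of positive reals there are non-anticipative sequences $H_j:\mathcal S\to\mathbb R^d$ and $A_j:\mathcal S\to\mathbb R$, with $0=A_0\le A_1\le\cdots$, such that*
$$f_n=f_0+\sum_{j<n}H_j\cdot\Delta_j-A_n+\sum_{j<n}\delta_j\qquad\text{on }\mathcal S\setminus N,\text{ for all }n\ge0.$$

For $d=1$, a node of time $j$ is *up-down* if $\Delta_j$ takes both positive and negative values on it. The convergence theorem of [1] has one more hypothesis.

**(H.1)** If $(S,j)$ is an up-down node with (L), and $(S,j+1)$ does not have (L), then there are $S^0,S^1\in(S,j)$ such that $S^0_{j+1}\le S_{j+1}\le S^1_{j+1}$ and both $(S^0,j+1)$ and $(S^1,j+1)$ have (L).

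**Theorem B (convergence).** *Let $d=1$ and assume (L)-a.e. and (H.1). Then every supermartingale with values in $[0,\infty)$ converges a.e. to a finite limit.*

## 3. Proof of Theorem A

Portfolios can be *restarted*. Let $(X^m)$ be a portfolio at $(S,j)$, let $k\ge j$, and suppose that $\sum_mX^m_k(S)<\infty$. Restricting the processes to the node $(S,k)$ and to times $n\ge k$ gives a portfolio at $(S,k)$. Its cost is $\sum_mX^m_k(S)$, and its payoff on $(S,k)$ is unchanged.

**Lemma 1.** *A set is null if and only if some positive portfolio at the root has payoff $\infty$ on it. Countable unions of null sets are null.*

*Proof.* If such a portfolio exists, multiplying it by arbitrarily small positive numbers shows that the set is null. Conversely, let $N_1,N_2,\dots$ be null. For $k,l\ge1$, choose a positive portfolio of cost at most $2^{-k-l}$ that superhedges $\mathbf 1_{N_k}$. All their components together form a positive portfolio of cost at most $1$ with payoff $\infty$ on $\bigcup_kN_k$. This proves both assertions. ∎

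**Proposition 2 (one step).** *Assume (L)-a.e. Let $(f_j)$ be a real-valued supermartingale, and fix $j\ge0$ and $\varepsilon>0$. There is a $j$-adapted function $H:\mathcal S\to\mathbb R^d$ such that, a.e.,*
$$f_{j+1}\le f_j+\varepsilon+H\cdot\Delta_j.\tag{1}$$

*Proof.* At each node of time $j$ on which $\overline\sigma_jf_{j+1}\le f_j$, choose a portfolio $(X^m)$ of cost at most $f_j+\varepsilon$ that superhedges $f_{j+1}$. Call these nodes *hedged*. At the other nodes of time $j$, whose union is null, choose the zero portfolio.

Let $V^m$ and $h^m$ be the initial capital and the first position of $X^m$. As the node varies, these are $j$-adapted functions on $\mathcal S$. The value after one step is
$$Y=\sum_{m\ge0}X^m_{j+1}=\sum_{m\ge0}(V^m+h^m\cdot\Delta_j).$$
The terms with $m\ge1$ are nonnegative, so $Y$ takes values in $(-\infty,\infty]$.

*Step 1: $f_{j+1}\le Y$ a.e.* For a.e. $S$, the node $(S,j)$ is hedged and $(S,j+1)$ has (L). Fix such an $S$; we may assume $Y(S)<\infty$. Restarted at $(S,j+1)$, the portfolio costs $Y(S)$ and superhedges the constant $f_{j+1}(S)$. By (L), $f_{j+1}(S)\le Y(S)$.

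*Step 2: $Y<\infty$ a.e.* On each node of time $j$, choose integers $1\le m_1<m_2<\cdots$ with $\sum_{m\ge m_k}V^m\le2^{-k}$, and put
$$G^k=\sum_{m_k\le m<m_{k+1}}h^m .$$
The integers depend on the node, and each $G^k$ is a $j$-adapted function on $\mathcal S$. Start at the root with capital $2^{-k}$, hold $G^k$ from time $j$ to time $j+1$, and hold nothing at other times. The final wealth is
$$2^{-k}+G^k\cdot\Delta_j\ \ge\sum_{m_k\le m<m_{k+1}}X^m_{j+1}\ \ge\ 0 .$$
For $k\ge1$, these processes form a positive portfolio of cost $1$. Its payoff dominates a tail of the series $Y$, so it is infinite wherever $Y$ is. By Lemma 1, $\{Y=\infty\}$ is null.

*Step 3: $Y$ is affine where it is finite.* Fix a node of time $j$. The vectors $x$ for which $\sum_m h^m\cdot x$ converges in $\mathbb R$ form a subspace $E\subseteq\mathbb R^d$. The sum is linear on $E$, so it equals $H\cdot x$ for a unique $H\in E$. This defines a $j$-adapted function $H$. Since $\sum_mV^m$ converges, $Y<\infty$ holds exactly where $\Delta_j\in E$, and there
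$$Y=\sum_mV^m+H\cdot\Delta_j .$$

On hedged nodes $\sum_mV^m\le f_j+\varepsilon$, so the three steps give (1) a.e. ∎

**Proof of (i) ⇒ (ii).** For $j\ge0$ and $k\ge1$, let $H^{j,k}$ be given by Proposition 2 with $\varepsilon=1/k$. Let $N$ be the union of the countably many exceptional sets. It is null by Lemma 1.

Given $(\delta_j)$, choose integers $k_j\ge1/\delta_j$ and put
$$H_j=H^{j,k_j},\qquad A_n=\sum_{j<n}\bigl(f_j+\delta_j+H_j\cdot\Delta_j-f_{j+1}\bigr)^+ .$$
Then $(A_n)$ is non-anticipative and nondecreasing, with $A_0=0$. Off $N$, the positive parts can be dropped by (1), and the sum telescopes to the identity in (ii). ∎

**Proof of (ii) ⇒ (i).** By Lemma 1, some positive portfolio $(Z^m)$ at the root has payoff $\infty$ on $N$. Fix $j$ and put $Z=\sum_mZ^m_j$. Setting all positions to zero from time $j$ on gives a positive portfolio with payoff $Z$. Hence $Z<\infty$ a.e.

Fix a node of time $j$ on which $Z<\infty$, and let $\varepsilon>0$. Applying (ii) with all $\delta_i=\varepsilon$ gives
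$$f_{j+1}\le f_j+\varepsilon+H_j\cdot\Delta_j\qquad\text{off }N .$$
At this node, let $X^0$ start with capital $f_j+\varepsilon$ and hold $H_j$ for one step. For $m\ge1$, let $X^m$ be the restart of $\varepsilon Z^m$. This portfolio superhedges $f_{j+1}$ on the whole node, because its payoff is infinite at points of $N$. Therefore
$$\overline\sigma_jf_{j+1}\le f_j+\varepsilon+\varepsilon Z$$
on the node. Letting $\varepsilon\downarrow0$ gives (i). ∎

## 4. Proof of Theorem B

For $d=1$, Step 3 above gives $H=\sum_mh^m$ if this series converges, and $H=0$ otherwise. So if $H(S)\ne0$, then $(S,j)$ is hedged and $Y(S)<\infty$. Steps 1 and 3 therefore show:

$(*)$ *Inequality (1) holds at every $S$ such that $H(S)\neq0$ and $(S,j+1)$ has (L).*

Let $(f_j)$ be a supermartingale with values in $[0,\infty)$, and put $g_j=f_j+2^{-j}>0$. Take $H_j$ from the proof of Proposition 2 with $\varepsilon=2^{-j-1}$. Then (1) reads
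$$g_{j+1}\le g_j+H_j\Delta_j.\tag{2}$$
Reset $H_j$ to $0$ on the nodes of time $j$ without (L), and on those where $H_j\Delta_j\le0$ throughout. The first change affects only a null set, and the second can only increase the right side of (2). So (2) still holds a.e.

*Step 1: $g_j+H_j\Delta_j>0$ everywhere.* We need only consider $S$ with $H_j(S)\Delta_j(S)<0$. Then $H_j$ was not reset on $(S,j)$, so this node has (L) and is up-down. By (H.1), there is $T\in(S,j)$ such that $(T,j+1)$ has (L) and $H_j(T)\Delta_j(T)\le H_j(S)\Delta_j(S)$: take $T=S$ if $(S,j+1)$ has (L), and otherwise $S^0$ or $S^1$ according to the sign of $H_j(S)$. By $(*)$,
$$(g_j+H_j\Delta_j)(S)\ \ge\ (g_j+H_j\Delta_j)(T)\ \ge\ g_{j+1}(T)\ >\ 0 .$$

*Step 2: reduction to a wealth process.* By Step 1,
$$W_n=\prod_{j<n}\frac{g_j+H_j\Delta_j}{g_j}$$
is a strictly positive wealth process at the root, with positions $W_jH_j/g_j$. By (2), the positive sequence $g_n/W_n$ is a.e. nonincreasing, hence a.e. convergent. Since $f_n=W_n\,(g_n/W_n)-2^{-n}$, it remains to show that $W_n$ has a finite limit a.e.

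*Step 3: Doob's upcrossing strategy.* For rationals $0<a<b$, let $U^{a,b}$ be the wealth process that starts with capital $a$ and repeats the following round: hold nothing until $W\le a$, then copy the positions of $W$ until $W\ge b$.

Each completed round gains at least $b-a$. A round in progress has lost at most $a$, because $W\ge0$. So once $r$ rounds are complete, $U^{a,b}\ge r(b-a)$ from then on. Thus $U^{a,b}$ is nonnegative, and it tends to $\infty$ wherever $\liminf_n W_n<a<b<\limsup_n W_n$.

By Lemma 1, the union of $\{W_n\to\infty\}$ and the countably many sets $\{U^{a,b}_n\to\infty\}$ is null. Outside this union, $W_n$ has a finite limit. ∎

## 5. Comparison with the original proofs

| Ingredient in [1] | In this paper |
|---|---|
| Four types of nodes (Definition 2.2) | Not used in Theorem A; "up-down" enters only through (H.1) |
| Aggregation Lemma 4.4, whose proof is to be adapted from [4, Lemma 3] | Not used |
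| Failure of (L) at type II nodes and nullity of arbitrage moves (Lemmas A.1 and A.3) | Not used |
| The stopping time $\tau^{\#}$ and the associated case distinctions | Not used |
| Finite Maturity Lemma 4.3 | Only the one-step case, proved in Step 1 of Proposition 2 |
| Subadditivity of $\overline\sigma_j$ and the tower inequality for $\overline I$ (Proposition B.1), for (ii) ⇒ (i) | One explicit portfolio |
| Positivity Lemma 5.2, proved by cases on $\tau^{\#}$ | One inequality at a single node (Section 4, Step 1) |
| Convergence of martingale transforms, quoted from [4, Theorem 2] | Proved in Section 4, Step 3 |

Steps 2 and 3 of Proposition 2 replace the first four rows. There is also no need to describe the exceptional set explicitly: the union over $\varepsilon=1/k$ makes it independent of $(\delta_j)$.

The plan of choosing a nearly optimal superhedge at each node and applying (L) one step later comes from [1]. Lemma 1 is the standard description of null events in game-theoretic probability [6], and closure under countable unions is [4, Proposition 2]. The factorisation in Section 4 imitates the classical multiplicative decomposition of positive supermartingales [5]. The upcrossing argument is Doob's, in the trading form used in game-theoretic probability [6].
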